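\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mean width, trees and measures on Rosenthal compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that every Radon measure on a Rosenthal compact space is countably determined, which answers a question of R.~Pol. A positive answer was known for compacta of functions with countably many discontinuities. The proof measures sets by their mean width, which, unlike the diameter and the radius, is linear on convex combinations. Using a tree with infinitely many successors at each node, we also prove that the space of probability measures on a separable, first countable Rosenthal compactum is first countable. Under the continuum hypothesis, separability cannot be omitted.
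\end{abstract}

\section{Introduction}

Whether a convex set has small slices depends on how smallness is measured. In the dual of a Banach space not containing $\ell_1$, every weak$^*$ compact convex set has convex combinations of weak$^*$ slices of arbitrarily small diameter \cite{ggms}, and yet each single slice may be large. Rueda Zoca \cite{rz} gave quantitative examples of such a gap. His spaces $B_\infty^p$, built on a tree with infinitely many successors at each node, have the convex point of continuity property, while all slices of their unit balls have radius at least $1$. In this note we apply trees and small convex combinations to a problem in topological measure theory.

A compact space $K$ is \emph{Rosenthal compact} if it is homeomorphic to a set of functions of the first Baire class on a Polish space, with the topology of pointwise convergence. The basic example is the weak$^*$ bidual ball of a separable Banach space not containing $\ell_1$ \cite{or}. Let $P(K)$ be the space of Radon probability measures on $K$ with the weak$^*$ topology. Following Pol \cite{pol}, we call $\mu\in P(K)$ \emph{countably determined} if there is a countable family $\mathcal F$ of closed subsets of $K$ such that
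\begin{equation}\label{eq:cd}
\mu(U)=\sup\{\mu(F): F\in\mathcal F,\ F\subseteq U\}\quad\text{for every open }U\subseteq K.
\end{equation}

If $\mu$ is countably determined, then both its support and the space $L_1(\mu)$ are separable. Each of these consequences is known to hold for all measures on Rosenthal compacta. The first is due to Godefroy \cite{god}, and the second to Bourgain and Todor\v{c}evi\'c (see \cite{tod,mp}). The question whether all such measures are countably determined, attributed to Pol, was studied by Marciszewski and Plebanek \cite{mp}. They answered it affirmatively when $K$ can be represented by functions with countably many discontinuities. As far as we know, this is the best result to date. Our main theorem removes the restriction.

\begin{theorem}\label{theo:cd}
Every Radon probability measure on a Rosenthal compact space is countably determined.
\end{theorem}

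It is then natural to ask when the members of $\mathcal F$ can be taken to be $G_\delta$ sets. By \cite{pol}, this happens exactly when $\mu$ is a $G_\delta$-point of $P(K)$. Dirac measures show that some assumption on the points of $K$ is needed. For general compacta, the assertion that $P(K)$ is first countable whenever $K$ is first countable fails under the continuum hypothesis, but it is consistent by a theorem of Plebanek \cite{ple}. For separable Rosenthal compacta we prove it with no additional axioms.

\begin{theorem}\label{theo:first}
Let $K$ be a separable Rosenthal compact space. If $\mu\in P(K)$ is concentrated on a Borel set of $G_\delta$-points of $K$, then $\mu$ is a $G_\delta$-point of $P(K)$. In particular, $P(K)$ is first countable if, and only if, $K$ is first countable.
\end{theorem}

The proofs use no theorem of \cite{rz}, but they share two features with the argument for \cite[Theorem 3.1]{rz}. There, all the segments of a functional are prolonged at the same time, and one vector detects all the prolongations. Moreover, the successors of a node form a weakly null sequence, so a late successor passes any test fixed in advance. We argue by contradiction. A construction resembling the first device produces small convex combinations of open sets in Section~\ref{sec:trees}. In Section~\ref{sec:width} we replace the diameter by the mean width with respect to $\mu$. A small convex combination then has a small member, and Theorem~\ref{theo:cd} follows. The second device, applied to a tree of measures, gives Theorem~\ref{theo:first} in Section~\ref{sec:first}.

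\bigskip

\textbf{Terminology:} Compact spaces are Hausdorff. We write $T_\infty$ for the tree of finite sequences of natural numbers, $|t|$ for the length of $t$, and $s\geq t$ when $s$ extends or equals $t$. The \emph{successors} of $t$ are the nodes $t\cat i$, $i\in\N$. For a real function $k$ and a non-empty subset $Y$ of its domain, put
\[
\osc(k,Y):=\sup\{k(\gamma)-k(\gamma'):\gamma,\gamma'\in Y\}.
\]
This is a lower semicontinuous function of $k$ for the pointwise topology.

A Rosenthal compactum $K$ will be viewed as a set of functions on a Polish space $\Gamma$. Composing with $\frac2\pi\arctan$, we assume that $K\subseteq[-1,1]^\Gamma$. Replacing $\Gamma$ by $\Gamma\times\{-1,1\}$, with $k(\gamma,\pm1):=\pm k(\gamma)$, we also assume that the sets
\[
U(\gamma,c):=\{k\in K: k(\gamma)<c\}\qquad(\gamma\in\Gamma,\ c\in\mathbb R)
\]
form a subbase of $K$. We need three known results.
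\begin{enumerate}
\item[(A)] In a Rosenthal compactum, each point in the closure of a set is the limit of a sequence from that set \cite{bft}. In particular, Rosenthal compacta are sequentially compact.
\item[(B)] If $K$ is Rosenthal compact, then so is $P(K)$ \cite{god}.
\item[(C)] Given a Borel subset $Y$ of a Polish space and countably many Borel real functions on $Y$, there is a Polish topology on $Y$ which has the same Borel sets and makes these functions continuous \cite[Section 13]{kec}.
\end{enumerate}

\section{Two constructions on trees}\label{sec:trees}

The first result is a version, for an arbitrary Polish space, of the known existence of small convex combinations in duals of spaces not containing $\ell_1$, which goes back to Bourgain (see \cite{ggms}). We include its proof.

\begin{proposition}\label{prop:combination}
Let $\Delta$ be a non-empty Polish space. Let $L\subseteq[-1,1]^\Delta$ be a pointwise sequentially compact set in which the continuous functions are dense. For every $\varepsilon>0$ there are non-empty open sets $V_1,\ldots,V_m\subseteq\Delta$ such that
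\[
\frac1m\sum_{i=1}^m\osc(k,V_i)\leq\varepsilon\quad\text{for every }k\in L.
\]
\end{proposition}

\begin{proof}
Assume the contrary. By lower semicontinuity, for each finite list of non-empty open sets the inequality fails at some continuous $k\in L$. Fix a complete metric on $\Delta$ and put $V_\emptyset:=\Delta$.

Suppose that non-empty open sets $V_t$ have been chosen for $t\in\{0,1\}^n$. Take a continuous $k_n\in L$ with $2^{-n}\sum_t\osc(k_n,V_t)>\varepsilon$. In each $V_t$ choose two points where $k_n$ is close to its infimum and to its supremum, respectively. Small balls around these points give non-empty open sets $V_{t\cat0}$ and $V_{t\cat1}$, of diameter at most $2^{-n}$ and with closures contained in $V_t$, such that
\begin{equation}\label{eq:split}
2^{-n}\sum_{t\in\{0,1\}^n}\Big(\inf_{V_{t\cat1}}k_n-\sup_{V_{t\cat0}}k_n\Big)>\varepsilon.
\end{equation}

For $\theta\in\{0,1\}^\N$ let $\gamma(\theta)$ be the only point of $\bigcap_nV_{\theta|n}$. The map $\gamma$ is continuous. Let $\rho$ be the coin-tossing measure on $\{0,1\}^\N$ and let $r_n(\theta):=2\theta_{n+1}-1$. By \eqref{eq:split},
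\[
\int (k_n\circ\gamma)\,r_n\,d\rho>\frac\varepsilon2\quad\text{for every }n.
\]
Some subsequence of $(k_n)$ converges pointwise. By dominated convergence, the corresponding functions $k_n\circ\gamma$ converge in $L_2(\rho)$. Since $(r_n)$ is orthonormal, the integrals above tend to $0$ along that subsequence, a contradiction.
\end{proof}

The second result will only be needed in Section~\ref{sec:first}. The derivation in its proof is in the spirit of Kechris' analysis of superperfect trees \cite{kec77}.

\begin{proposition}\label{prop:subtree}
Let $(\Omega,\mu)$ be a probability space and $\delta>0$. Let $(A_t)_{t\in T_\infty}$ be measurable sets with $\mu(A_t)\geq\delta$. Then there are $\omega\in\Omega$ and a non-empty set $S\subseteq T_\infty$ such that, for every $t\in S$,
\begin{enumerate}
\item $\omega\in A_t$;
\item infinitely many successors of $t$ have an extension in $S$.
\end{enumerate}
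\end{proposition}

\begin{proof}
For $S\subseteq T_\infty$, let $S'$ be the set of those $t\in S$ which satisfy (2). Define the iterates $S^{(\xi)}$ as usual, taking intersections at limit ordinals. Put
\[
S(\omega):=\{t:\omega\in A_t\},\qquad A_t^\xi:=\{\omega: t\in S(\omega)^{(\xi)}\}.
\]
The sets $A_t^\xi$, $\xi<\omega_1$, are measurable, because
\[
A_t^{\xi+1}=A_t^\xi\cap\limsup_i\bigcup_{s\geq t\cat i}A_s^\xi.
\]
For each $t$, the function $\xi\mapsto\mu(A_t^\xi)$ is non-increasing on $\omega_1$, so it is eventually constant. Hence there is a countable ordinal $\alpha$ such that $S(\omega)^{(\alpha)}=S(\omega)^{(\alpha+1)}$ for almost every $\omega$. If this set is non-empty for one such $\omega$, we are done.

Otherwise, after discarding a null set, $S(\omega)^{(\alpha)}=\emptyset$ for all $\omega$. For $\omega\in A_t$, let $r_t(\omega)$ be the unique $\xi<\alpha$ with $\omega\in A_t^\xi\setminus A_t^{\xi+1}$. The measurable sets
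\[
E_{t,m}:=\bigcup_{\xi<\alpha}\Big((A_t^\xi\setminus A_t^{\xi+1})\cap\bigcup_{i\geq m}\ \bigcup_{s\geq t\cat i}A_s^\xi\Big)
\]
decrease to $\emptyset$ as $m\to\infty$. We can therefore define a branch by $t_0:=\emptyset$ and $t_{n+1}:=t_n\cat m_n$, where $\mu(E_{t_n,m_n})<2^{-n}$.

We have $\mu(\limsup_nA_{t_n})\geq\delta$. By the Borel--Cantelli lemma, some $\omega$ lies in infinitely many of the sets $A_{t_n}$ and in only finitely many of the sets $E_{t_n,m_n}$. Let $n<n'$ be large indices with $\omega\in A_{t_n}\cap A_{t_{n'}}$. Since $t_{n'}\geq t_n\cat m_n$ and $\omega\notin E_{t_n,m_n}$, we get $r_{t_{n'}}(\omega)<r_{t_n}(\omega)$. This yields an infinite decreasing sequence of ordinals, which is impossible.
\end{proof}

\section{Mean width and countably determined measures}\label{sec:width}

Throughout this section, $K\subseteq[-1,1]^\Gamma$ is a Rosenthal compactum and $\mu\in P(K)$. Define the \emph{mean width} of a non-empty set $Y\subseteq\Gamma$ by
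\[
w_\mu(Y):=\int_K\osc(k,Y)\,d\mu(k).
\]
When $K$ is a bidual ball and $Y$ lies in the dual space, $\osc(k,Y)$ is the width of $Y$ in the direction $k$. The diameter of $Y$ is the supremum of these widths, and $w_\mu(Y)$ is their average.

\begin{proposition}\label{prop:cover}
For every $\varepsilon>0$, the space $\Gamma$ is a countable union of Borel sets of mean width at most $\varepsilon$.
\end{proposition}

\begin{proof}
Let $L:=\supp\mu$. By (A) and (B) applied to $L$, the measure $\mu$ is the limit of a sequence of finitely supported measures on $L$. The union $D$ of their supports is a countable dense subset of $L$. By (C), we may give $\Gamma$ a Polish topology, with the same Borel sets, in which every member of $D$ is continuous. We use this topology for the rest of the proof.

Call a set \emph{small} if it can be covered by countably many Borel sets of mean width at most $\varepsilon$. The union $G$ of all small open sets is small, by the Lindel\"of property. Suppose that the closed set $\Delta:=\Gamma\setminus G$ is non-empty. Proposition~\ref{prop:combination} applies to the restrictions to $\Delta$ of the members of $L$. It gives non-empty relatively open sets $V_1,\ldots,V_m\subseteq\Delta$ such that $\frac1m\sum_i\osc(k,V_i)\leq\varepsilon$ for all $k\in L$. Integrating, we obtain
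\[
\frac1m\sum_{i=1}^mw_\mu(V_i)\leq\varepsilon.
\]
Thus $w_\mu(V_i)\leq\varepsilon$ for some $i$. Write $V_i=O\cap\Delta$ with $O$ open in $\Gamma$. Then $O\subseteq G\cup V_i$ is small, so $O\subseteq G$. This contradicts $V_i\neq\emptyset$, and hence $G=\Gamma$.
\end{proof}

Fix such a cover for each $\varepsilon=1/n$, and let $\mathcal Y$ be the countable family of all their members. For $Y\in\mathcal Y$ and $q\in\mathbb Q$, consider the closed set
\[
F(Y,q):=\{k\in K: k(\gamma)\leq q\text{ for all }\gamma\in Y\}.
\]

\begin{lemma}\label{lemma:subbase}
Given $\gamma\in\Gamma$, $c\in\mathbb R$ and $\eta>0$, there are $Y\in\mathcal Y$ with $\gamma\in Y$ and a rational $q<c$ such that
\[
\mu\big(U(\gamma,c)\setminus F(Y,q)\big)<\eta.
\]
\end{lemma}

\begin{proof}
Choose a rational $q<c$ and $s>0$ with $\mu(U(\gamma,c)\setminus U(\gamma,q-s))<\eta/2$. Then take $Y\in\mathcal Y$ with $\gamma\in Y$ and $w_\mu(Y)<s\eta/2$. Every $k\in U(\gamma,q-s)\setminus F(Y,q)$ satisfies $\osc(k,Y)>s$. By Markov's inequality, these $k$ form a set of measure less than $\eta/2$.
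\end{proof}

Say that a family $\mathcal E$ of Borel sets \emph{approximates} an open set $U$ if, for every $\eta>0$, some $E\in\mathcal E$ satisfies $E\subseteq U$ and $\mu(U\setminus E)<\eta$.

\begin{lemma}\label{lemma:lattice}
Suppose that $\mathcal E$ approximates every set $U(\gamma,c)$. Then the family of finite unions of finite intersections of members of $\mathcal E$ approximates every open subset of $K$.
\end{lemma}

\begin{proof}
The open sets approximated by the larger family are closed under finite unions and finite intersections. Hence they include all finite unions of basic open sets. Let $U$ be open and $\eta>0$. Since $\mu$ is Radon, there is a compact $C\subseteq U$ with $\mu(U\setminus C)<\eta$. Some finite union of basic open sets lies between $C$ and $U$, and the result follows.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{theo:cd}]
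If $\gamma\in Y$ and $q<c$, then $F(Y,q)\subseteq U(\gamma,c)$. By Lemma~\ref{lemma:subbase}, the sets $F(Y,q)$ approximate every $U(\gamma,c)$. Their finite unions of finite intersections form a countable family of closed sets, which satisfies \eqref{eq:cd} by Lemma~\ref{lemma:lattice}.
\end{proof}

We record two consequences. The first follows by the usual argument relating countably determined measures to uniformly distributed sequences (compare \cite{mer}).

\begin{corollary}
Let $K$ be Rosenthal compact and $\mu\in P(K)$. For $\mu^\N$-almost every sequence $(k_i)$ in $K$, the measures $\nu_n:=\frac1n\sum_{i=1}^n\delta_{k_i}$ converge weak$^*$ to $\mu$.
\end{corollary}

\begin{proof}
Let $\mathcal F$ be as in \eqref{eq:cd}. By the strong law of large numbers, almost surely $\nu_n(F)\to\mu(F)$ for all $F\in\mathcal F$. In that case $\liminf_n\nu_n(U)\geq\mu(U)$ for every open $U$, which is weak$^*$ convergence.
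\end{proof}

\begin{corollary}
A separable Banach space $X$ contains no copy of $\ell_1$ if, and only if, every Radon probability measure on $(B_{X^{**}},w^*)$ is countably determined.
\end{corollary}

\begin{proof}
If $X$ does not contain $\ell_1$, then $B_{X^{**}}$ is Rosenthal compact \cite{or} and Theorem~\ref{theo:cd} applies. If $X$ contains $\ell_1$, then $B_{X^{**}}$ contains a copy of $\beta\N$, which maps continuously onto $\{0,1\}^{\mathfrak c}$. A Radon preimage $\mu$ of the product measure has non-separable $L_1(\mu)$, so it is not countably determined.
\end{proof}

\begin{remark}
The averaging step in Proposition~\ref{prop:cover} has no analogue for the radius or the diameter. All slices of the unit ball of $B_\infty^p$ have radius at least $1$, although this ball has convex combinations of slices of arbitrarily small diameter, by \cite[Theorems 2.8 and 3.1]{rz} and Bourgain's lemma (see \cite{ggms}). On the other hand, the mean width with respect to a Radon probability on the weak$^*$ dual ball is linear on convex combinations and dominated by the diameter. So the same ball has slices of arbitrarily small mean width.
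\end{remark}

\section{First countability of spaces of measures}\label{sec:first}

In this section $K\subseteq[-1,1]^\Gamma$ is a separable Rosenthal compactum, $D$ is a countable dense subset of $K$, and $\mu\in P(K)$. To prove Theorem~\ref{theo:first} we have to replace the closed sets $F(Y,q)$ by open ones. The next proposition does this. Trees whose successors converge to a given point also underlie the study of non-$G_\delta$ points by Krawczyk \cite{kra} and Todor\v{c}evi\'c \cite{tod}. Here the successors are measures, and Proposition~\ref{prop:subtree} takes us back to a single point.

\begin{proposition}\label{prop:open}
Let $Z\subseteq K$ be a compact set consisting of $G_\delta$-points of $K$, and let $Y\subseteq\Gamma$ be a Borel set. Let $b\in\mathbb R$ be such that $k(\gamma)<b$ for all $k\in Z$ and $\gamma\in Y$. Then, for every $\delta>0$, there is a countable family $\mathcal W$ of open subsets of $K$ such that
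\begin{enumerate}
\item $\mu(Z\setminus W)<\delta$ for every $W\in\mathcal W$;
\item for every $\gamma\in Y$ there is $W\in\mathcal W$ with $k(\gamma)\leq b$ for all $k\in W$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (C), give $Y$ a complete separable metric for which all members of $D$ are continuous. Call $Y'\subseteq Y$ \emph{small} if there is a countable family of open sets satisfying (1) and (2) with $Y'$ in place of $Y$. Subsets and countable unions of small sets are small. Assume that $Y$ is not small. Removing all small open sets, as in the proof of Proposition~\ref{prop:cover}, we obtain a non-empty closed set $\Delta\subseteq Y$ with no small non-empty relatively open subset.

Let $M$ be the space of positive Radon measures on $K$ of mass at most $1$, with the weak$^*$ topology. It is homeomorphic to the space of probability measures on the union of $K$ and an isolated point. So $M$ is Rosenthal compact by (B).

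\medskip
\noindent\textbf{Claim.} \emph{Let $V$ be a non-empty open subset of $\Delta$. There are $\sigma\in M$ with $\sigma\leq\mu|_Z$ and $\sigma(K)\geq\delta$, measures $\sigma_i\in M$ with finite support in $D$, and points $\gamma_i\in V$, such that $\sigma_i\to\sigma$ and $d(\gamma_i)>b$ for all $d\in\supp\sigma_i$.}

\medskip
Let $\mathcal U$ be a finite open cover of $K$. For $\gamma\in V$, let $W(\gamma)$ be the union of those $U\in\mathcal U$ such that $k(\gamma)\leq b$ for all $k\in U$. There are only finitely many sets $W(\gamma)$, and $V$ is not small. Hence some $\gamma\in V$ satisfies $\mu(Z\setminus W(\gamma))\geq\delta$.

Split $Z\setminus W(\gamma)$ into disjoint Borel sets $Z_U\subseteq U$, $U\in\mathcal U$. If $Z_U\neq\emptyset$, then $U\not\subseteq W(\gamma)$. So the open set $\{k\in U:k(\gamma)>b\}$ is non-empty, and it contains some $d_U\in D$. Put
\[
\sigma_{\mathcal U}:=\sum_{Z_U\neq\emptyset}\mu(Z_U)\,\delta_{d_U}\in M.
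\]
Then $\sigma_{\mathcal U}(K)\geq\delta$ and, for every non-negative $g\in C(K)$,
\[
\int g\,d\sigma_{\mathcal U}\leq\int_Zg\,d\mu+\max_{U\in\mathcal U}\osc(g,U).
\]
Direct the covers by refinement and let $\sigma$ be a cluster point of the net $(\sigma_{\mathcal U})$. Then $\sigma\leq\mu|_Z$ and $\sigma(K)\geq\delta$. By (A), $\sigma$ is the limit of a sequence of measures of the form $\sigma_{\mathcal U}$. This proves the Claim.

\medskip
We now construct non-empty open sets $V_t\subseteq\Delta$ for $t\in T_\infty$, starting with $V_\emptyset:=\Delta$. Given $V_t$, the Claim provides $\sigma_t$, $(\sigma_{t,i})_i$ and $(\gamma_{t,i})_i$. The members of $D$ are continuous and the supports are finite. Thus each $\gamma_{t,i}$ has an open neighbourhood $V_{t\cat i}$ in $\Delta$, of diameter at most $2^{-|t|}$ and with closure contained in $V_t$, such that
\begin{equation}\label{eq:witness}
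d(\gamma)>b\quad\text{for all }d\in\supp\sigma_{t,i}\text{ and }\gamma\in V_{t\cat i}.
\end{equation}

Put $A_t:=\supp\sigma_t$. Then $A_t\subseteq Z$ and $\mu(A_t)\geq\sigma_t(A_t)\geq\delta$. Proposition~\ref{prop:subtree} gives a point $k\in\bigcap_{t\in S}A_t$, where $S\subseteq T_\infty$ is non-empty and each $t\in S$ has infinitely many successors with an extension in $S$. Since $k\in Z$, it has a decreasing base $(N_n)$ of open neighbourhoods in $K$.

Take any $s_1\in S$, and suppose that $s_n\in S$ has been chosen. As $k\in\supp\sigma_{s_n}$, we have $\sigma_{s_n}(N_n)>0$. Therefore $\sigma_{s_n,i}(N_n)>0$ for all large $i$. Among these $i$, choose one such that $s_n\cat i$ has an extension $s_{n+1}\in S$, and pick $d_n\in N_n\cap\supp\sigma_{s_n,i}$. By \eqref{eq:witness}, $d_n>b$ on $V_{s_{n+1}}$.

By completeness there is $\gamma\in\bigcap_nV_{s_n}$. Then $d_n(\gamma)>b$ for all $n$, while $d_n\to k$. Hence $k(\gamma)\geq b$, which is impossible because $k\in Z$ and $\gamma\in Y$.
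\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:first}]
Choose compact sets $K_m$ consisting of $G_\delta$-points of $K$, with $\mu(K\setminus K_m)<1/m$. Let $\mathcal Y$ be the family from Section~\ref{sec:width}. For each $Y\in\mathcal Y$, each pair of rationals $q<b$ and each $m\in\N$, apply Proposition~\ref{prop:open} to $Y$, $b$, $Z:=K_m\cap F(Y,q)$ and $\delta:=1/m$. Let $\mathcal W_0$ be the countable family of all the open sets obtained in this way.

We check that $\mathcal W_0$ approximates each $U(\gamma,c)$. Given $\eta>0$, take $Y$ and $q$ from Lemma~\ref{lemma:subbase}, a rational $b\in(q,c)$, and $m>1/\eta$. There is $W\in\mathcal W_0$ such that $k(\gamma)\leq b$ for all $k\in W$ and
\[
\mu\big((K_m\cap F(Y,q))\setminus W\big)<1/m.
\]
Thus $W\subseteq U(\gamma,c)$ and $\mu(U(\gamma,c)\setminus W)<3\eta$.

By Lemma~\ref{lemma:lattice}, some countable family $\mathcal W$ of open sets approximates every open subset of $K$. The set
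\[
\bigcap_{W\in\mathcal W}\ \bigcap_{n\in\N}\big\{\nu\in P(K):\nu(W)>\mu(W)-1/n\big\}
\]
is a $G_\delta$ subset of $P(K)$ containing $\mu$. Each of its members $\nu$ satisfies $\nu(U)\geq\mu(U)$ for all open $U$. By outer regularity $\nu\geq\mu$, so $\nu=\mu$. Hence $\mu$ is a $G_\delta$-point.

The last assertion follows, since $G_\delta$-points of a compact space have countable neighbourhood bases and $K$ embeds in $P(K)$.
\end{proof}

\begin{remark}
Under the continuum hypothesis, Theorem~\ref{theo:first} fails for non-separable Rosenthal compacta. The example is a variant of standard constructions from point-countable families of sets of positive measure.

Enumerate $\{0,1\}^\N$ as $\{x_\alpha:\alpha<\omega_1\}$, and choose closed sets $C_\alpha$ of positive coin-tossing measure which miss $\{x_\xi:\xi<\alpha\}$. They form an uncountable family $\mathcal C$, and each point belongs to only countably many of its members. Let $\mathcal K$ be the Polish space of compact subsets of $\{0,1\}^\N$, and let $\Gamma$ be the disjoint union of $\N$ and $\mathcal K$. Let $K\subseteq\{0,1\}^\N\times\{0,1\}^{\mathcal K}=\{0,1\}^\Gamma$ consist of all pairs $(x,0)$, together with the pairs $(x,\chi_{\{C\}})$ for $x\in C\in\mathcal C$. This is a compact set of functions of the first Baire class. Each of its points is determined by countably many coordinates, so $K$ is first countable.

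Let $\mu$ be the coin-tossing measure on $\{0,1\}^\N\times\{0\}$. For $C\in\mathcal C$, let $\mu_C$ be its image under the map which sends $(x,0)$ to $(x,\chi_{\{C\}})$ for $x\in C$ and fixes the other points. Then $\mu_C\neq\mu$. However, every $g\in C(K)$ depends on countably many coordinates, so $\int g\,d\mu_C=\int g\,d\mu$ for all but countably many $C$. Hence $\mu$ is not a $G_\delta$-point of $P(K)$.
\end{remark}

\end{document}
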